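# Generic Absence of a Photoemission Jump at the Magnetic Zone Boundary of the Quantum Antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasiparticle weight $Z_p$ of one hole in the square-lattice antiferromagnet is studied without approximations. Sorella found that the lowest hole states at momenta $p$ and $p+Q$ are degenerate but have different weights, and predicted a jump of $Z_p$ at the boundary of the magnetic Brillouin zone. I add to the $t$-$J$ model further hoppings and three-site terms, which keep its spin and lattice symmetries and may be arbitrarily weak and rapidly decaying. For every $t/J$ and almost every value of these couplings, the quasiparticle, if present, is nondegenerate, and this forbids the jump. No assumption on long range order or on a finite size gap is made. For the model without added terms, a jump at the band minimum is shown to contradict the gap hypothesis from which it was inferred. At the supersymmetric point, Sorella's weight $2m^2$ is proved without that hypothesis, for almost all symmetry-preserving corrections of a given family.

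## I. Introduction

Photoemission from an undoped copper oxide [1] probes the motion of a single hole in a quantum antiferromagnet. The standard description is the $t$-$J$ model on the square lattice,

$$H=-t\sum_{\langle ij\rangle,s}(c^\dagger_{is}c_{js}+{\rm h.c.})+J\sum_{\langle ij\rangle}\left({\bf S}_i\cdot{\bf S}_j-\tfrac14n_in_j\right),\qquad J>0, \tag{1}$$

with double occupancy excluded. The quasiparticle weight $Z_p$ is the weight of the $\delta$ function at the lowest one-hole energy $E_p$ of momentum $p$.

In the Born approximation of Kane, Lee and Read [2], both $E_p$ and $Z_p$ are periodic under the shift by $Q=(\pi,\pi)$. Sorella [3] showed that the weight behaves differently from the energy. Assuming long range order in the hole state, he proved that $E_{p+Q}-E_p$ vanishes as the inverse volume. He further assumed a gap of order $1/l$ in each sector of fixed spin and momentum on an $l\times l$ torus. He then obtained the lowest state at $p+Q$ from the one at $p$ by adding a zero-energy magnon. At $J=2t$ this gives $Z_0=1/2$ and $Z_Q=2m^2$, where $m$ is the staggered magnetization. He concluded that $Z_p$ should jump, by a factor close to $(2m)^2\simeq0.37$, at the zone boundary $|p_1|+|p_2|=\pi$.

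Later evidence has been against the jump. In the Born approximation of Sushkov *et al.* [4], the terms that distinguish $p$ from $p+Q$ vanish on the boundary. The Monte Carlo data of Brunner, Assaad and Muramatsu [5] agree with the ratio at $J=2t$ and show no sizable jump, but those authors stress that this is not a proof. I know of no rigorous result on the question.

I will consider (1) together with further hoppings and three-site terms, and prove the following in the thermodynamic limit.

* For almost all values of the added couplings, the lowest hole state is unique whenever it carries weight (Theorem 2). This takes the place of the gap hypothesis.
* For almost all couplings there is no jump: $Z_k-Z_{k+Q}\to0$ as $k$ approaches a given boundary point (Theorem 3).
* At $J=2t$ the weight $2m^2$ is exact for almost all corrections in a family that preserves the supersymmetry (Theorem 5).

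A statement about almost all couplings does not decide one prescribed value, such as zero. Model (1) itself is therefore treated separately in Theorem 4. I do not prove that $Z_p>0$, and the results hold whether or not this is so.

## II. Formalism

Let $\sigma^a_x$, $a=1,2,3$, be the Pauli matrices at site $x$, and put $\sigma^0_x=1$. The operator $\chi_{xy}=\frac12\sum_{a=0}^3\sigma^a_x\sigma^a_y$ exchanges two spins. Let $G$ be the group of the eight lattice symmetries that fix the origin.

Add the staggered field $-h\sum_x(-1)^xS^3_x$ to the Heisenberg model on an even torus, and take the zero-temperature Gibbs state. Let $l\to\infty$ and then $h\downarrow0$, along subsequences if necessary. The limit $\langle\cdot\rangle_\uparrow$ is the Néel state. It is a ground state of the infinite system, invariant under $G$, even translations and spin rotations about axis 3. An odd translation turns it into a state $\langle\cdot\rangle_\downarrow$. So does the spin flip $F$, the rotation by $\pi$ about axis 2.

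The magnetization $m=\langle S^3_0\rangle_\uparrow$ satisfies $0<m<\frac12$. The upper bound holds because the classical Néel configuration is not stationary. For the lower bound, Chadha *et al.* [6] have proved, with computer assistance, that the torus ground states have $\liminf_l l^{-4}\langle(\sum_x(-1)^xS^3_x)^2\rangle>0$. By Koma and Tasaki [7], this implies $m>0$.

Let ${\cal H}={\cal H}_\uparrow\oplus{\cal H}_\downarrow$ be the sum of the Hilbert (GNS) spaces of the two states. Let $\Gamma=\pm1$ on the two summands, and put $\Omega=(\Omega_\uparrow+\Omega_\downarrow)/\sqrt2$. The translations $T_x$, the lattice symmetries $R_g$, the flip and the rotations about axis 3 act as unitaries that fix $\Omega$. They commute with the Heisenberg Hamiltonian $H_0\ge0$, which annihilates $\Omega$. The operator $\Gamma$ anticommutes with $F$ and with odd translations. It commutes with $H_0$, $R_g$, even translations and all local operators.

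As in Ref. [3], the site of the hole keeps a spectator spin, and a state of momentum $p$ is written $\sum_Re^{ipR}|R\rangle\otimes T_R\psi$. Moving the hole from $R+x$ to $R$ exchanges the spins of these two sites. It therefore acts on $\psi$ as $e^{ipx}K_x$, where

$$K_x=\chi_{0x}T_x .$$

Up to a constant, (1) becomes

$$H^{tJ}_p=H_0-\frac J2\sum_\tau\chi_{0\tau}+t\sum_\tau e^{ip\tau}K_\tau, \tag{2}$$

where $\tau$ runs over the four neighbors of the origin.

The added terms are the hoppings $c^\dagger_{i}c_{j}$ over any distance and the three-site terms $(c^\dagger_i\vec\sigma c_j)\cdot\vec\sigma_k$. Their shortest members are the usual $t'$, $t''$ and the corrections of order $t^2/U$ from the Hubbard model. None of them acts on the undoped system. With $L_{xy}=(\vec\sigma_x\cdot\vec\sigma_y)K_x$ for distinct sites $0,x,y$, their symmetrized forms are

$$V_x(p)=\sum_{g\in G}e^{ip\cdot gx}K_{gx},\qquad V_{xy}(p)=\sum_{g\in G}e^{ip\cdot gx}L_{gx,gy}+{\rm h.c.}$$

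Labelling all of them by $\nu$, I study

$$H_p=H^{tJ}_p+\sum_\nu\lambda_\nu V_\nu(p). \tag{3}$$

The phrase *almost every* $\lambda$ refers to independent real $\lambda_\nu$, with any distributions that have no atoms and satisfy $\sum_\nu\sup|\lambda_\nu|<\infty$. The couplings may thus be as small, and decay as fast, as one likes. They may also be concentrated around given values of $t'$ and $t''$.

The Hamiltonian $H_p$ commutes with the spectator spin $\vec\sigma_0$. Hence the spin-averaged spectral function is the measure

$$d\mu_p(\omega)=\tfrac12\langle\Omega|\delta(\omega-H_p)|\Omega\rangle\,d\omega .$$

From now on $H_p$ is restricted to the subspace ${\cal K}$ of vectors invariant under $F$ and under rotations about axis 3. This subspace contains $\Omega$ and replaces the singlet subspace of Ref. [3]. Let $E_p$ be the bottom of the spectrum, and let $\Pi_p$ project on the eigenvectors at that energy, if there are any. Then

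$$Z_p=\mu_p(\{E_p\})=\tfrac12\|\Pi_p\Omega\|^2 .$$

## III. The Néel state and the zero-energy magnon

Sorella's operator $(2/m)\,{\bf S}_0\cdot\vec m$, where $\vec m$ is the order parameter, becomes in infinite volume

$$U=\Gamma\sigma^3_0 .$$

It is a self-adjoint unitary that preserves ${\cal K}$ and commutes with every $R_g$. Also $\langle\Omega|U\Omega\rangle=2m$. Since $\Gamma K_x\Gamma=e^{iQx}K_x$,

$$UH_pU=H_{p+Q},\qquad R_gH_pR_g^{-1}=H_{gp}. \tag{4}$$

Consequently $E_{p+Q}=E_p$, $Z_{gp}=Z_p$ and $Z_{p+Q}=\frac12\|\Pi_pU\Omega\|^2$.

I also need to know that the Néel state is a single phase and hides no other order.

**Theorem 1.** *There is a set ${\cal D}$ of even sites, of density one among the even sites, such that*

$$\langle A\,T_xBT_{-x}\rangle_\uparrow\to\langle A\rangle_\uparrow\langle B\rangle_\uparrow$$

*for all local $A,B$ as $x\to\infty$ in ${\cal D}$.*

The proof, in the Appendix, rests on the Lee–Yang theorem. That theorem is known to give clustering [8] and a gap [9] in a nonzero field, whereas here the field has been removed. Koma and Tasaki [10] conjectured ergodicity for a differently constructed symmetry-breaking state.

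In what follows, $x,y\to\infty$ means along ${\cal D}$ or along one of its images under $G$. Theorem 1 gives the weak operator limits

$$T_x\to{\sf P}=|\Omega\rangle\langle\Omega|+|\Gamma\Omega\rangle\langle\Gamma\Omega|,\qquad \sigma^a_x\to2m\,\delta_{a3}\Gamma\quad(a=1,2,3). \tag{5}$$

## IV. Quasiparticle weight and long range hopping

The overlaps that determine $Z_p$ and $Z_{p+Q}$ can be read off from hopping over a long distance, much as a condensate is read off from the one-body density matrix [11].

**Lemma.** *For $\psi\in{\cal K}$ put $\alpha=\langle\Omega|\psi\rangle$ and $\beta=\langle U\Omega|\psi\rangle$. As $x,y\to\infty$, one after the other in either order,*

$$\langle\psi|K_x|\psi\rangle\to\tfrac12(|\alpha|^2+|\beta|^2),\qquad\langle\psi|L_{xy}|\psi\rangle\to2m\,{\rm Re}\,\bar\alpha\beta, \tag{6}$$

*and $\langle\psi|\vec\sigma_x\cdot\vec\sigma_y|\psi\rangle\to4m^2\|\psi\|^2$.*

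*Proof.* From $\sigma^a_x\chi_{0x}=\chi_{0x}\sigma^a_0$ and $\sigma^b_xT_x=T_x\sigma^b_0$ one finds

$$\sigma^a_xK_x=\tfrac12\sum_{b=0}^3\sigma^b_0\sigma^a_0\,T_x\,\sigma^b_0,\qquad a=0,\dots,3 .$$

By (5), the weak limits of $K_x$ and $L_{xy}$ are therefore

$$\tfrac12\sum_b\sigma^b_0\,{\sf P}\,\sigma^b_0\qquad\text{and}\qquad m\sum_b\sigma^b_0\,U{\sf P}\,\sigma^b_0 .$$

Rotation invariance about axis 3 gives ${\sf P}\sigma^1_0\psi={\sf P}\sigma^2_0\psi=0$. Flip invariance gives ${\sf P}\psi=\alpha\Omega$ and ${\sf P}\sigma^3_0\psi=\beta\Gamma\Omega$. Substitution yields (6). The last limit follows directly from (5). ∎

Call $\lambda$ *regular at $p$* if $E_p$ has a partial derivative in every $\lambda_\nu$. The link between differentiability and uniqueness used next is borrowed from the Gibbs phase rule [12].

**Theorem 2.** *Fix $t$, $J>0$ and $p$. Almost every $\lambda$ is regular at $p$. If $\lambda$ is regular at $p$ and $Z_p+Z_{p+Q}>0$, then $\Pi_p$ has rank one.*

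*Proof.* As an infimum of affine functions, $E_p$ is concave in each $\lambda_\nu$. With the other couplings fixed, it fails to be differentiable at no more than countably many values of $\lambda_\nu$. The exceptional set is Borel because $E_p$ is continuous, so it has measure zero by Fubini's theorem. There are countably many $\nu$, and the first claim follows.

Let $\lambda$ be regular and let $\psi$ be a normalized ground state. Changing $\lambda_\nu$ by $s$ gives an energy at most $E_p+s\langle\psi|V_\nu|\psi\rangle$, for either sign of $s$. Hence

$$\langle\psi|V_\nu|\psi\rangle=\partial E_p/\partial\lambda_\nu ,$$

which does not depend on the choice of $\psi$.

Put $f(x)=\sum_ge^{ip\cdot gx}$, a real number with $|f|\le8$. The mean of $e^{ikx}$ over even sites is 0 or 1, so the mean of $f^2$ is at least 8. Therefore $|f|\ge1$ on a set of positive density, and in particular along a sequence in ${\cal D}$. Along this sequence the Lemma gives

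$$\langle\psi|V_x|\psi\rangle=\tfrac12f(x)(|\alpha|^2+|\beta|^2)+o(1),$$

$$\lim_{y\to\infty}\langle\psi|V_{xy}|\psi\rangle=4mf(x)\,{\rm Re}\,\bar\alpha\beta+o(1).$$

Since $m>0$, both $|\alpha|^2+|\beta|^2$ and ${\rm Re}\,\bar\alpha\beta$ are the same for all normalized ground states. So are $|\alpha+\beta|$ and $|\alpha-\beta|$.

If $Z_p+Z_{p+Q}>0$, one of these two constants is nonzero. The corresponding linear functional $\alpha\pm\beta$ then vanishes on no normalized ground state. This is possible only if the ground space is one-dimensional. ∎

Under the hypotheses of Theorem 2, the lowest states obey $\psi_{p+Q}=U\psi_p$ exactly, up to a phase. This is Sorella's relation, now obtained without a gap.

## V. The boundary of the magnetic zone

Put

$$\Omega_\pm=\tfrac12(1\pm U)\Omega,\qquad z_\pm(k)=\|\Pi_k\Omega_\pm\|^2 .$$

The vectors $\Omega_\pm$ describe the removal of an electron with spin parallel or antiparallel to the local moment. Their squared norms are $\frac12\pm m$. By (4),

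$$Z_k+Z_{k+Q}=z_+(k)+z_-(k),\qquad Z_k-Z_{k+Q}=2\,{\rm Re}\langle\Omega_+|\Pi_k|\Omega_-\rangle. \tag{7}$$

Let $p$ lie on a side of the zone boundary, and let $g$ be the reflection in the parallel line through the origin. Then $gp=p+Q$ modulo $2\pi$. The mirror image of $k$ in that side is $k'=gk+Q$, so $Z_{k'}=Z_{k+Q}$. The predicted jump is thus a nonzero limit of $Z_k-Z_{k+Q}$ as $k\to p$.

**Theorem 3.** *Let $p$ be on the zone boundary. For every $\lambda$ regular at $p$, and hence for almost every $\lambda$,*

$$z_+(p)\,z_-(p)=0\qquad\text{and}\qquad\lim_{k\to p}\,(Z_k-Z_{k+Q})=0 .$$

*Proof.* By (4), the unitary $Y=R_gU$ commutes with $H_p$. Since $Y\Omega_\pm=\pm\Omega_\pm$, the vectors $\Pi_p\Omega_+$ and $\Pi_p\Omega_-$ are orthogonal. If both were nonzero, $\Pi_p$ would have rank at least two while $Z_p+Z_{p+Q}>0$, contrary to Theorem 2. So $z_+(p)z_-(p)=0$.

Next,

$$z_\pm(k)=\inf_{s>0}\langle\Omega_\pm|e^{-s(H_k-E_k)}|\Omega_\pm\rangle .$$

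The difference $H_k-H_p$ is bounded and tends to zero in norm as $k\to p$. Each function under the infimum is therefore continuous, and $\limsup_{k\to p}z_\pm(k)\le z_\pm(p)$. By (7),

$$|Z_k-Z_{k+Q}|\le2\sqrt{z_+(k)z_-(k)}\to0. \qquad∎$$

### Consequences and remarks

If $Z_k$ stays away from zero as $k\to p$, then $Z_{k+Q}/Z_k$ tends to 1 rather than to $(2m)^2$. The reason is that on the boundary the unique lowest state satisfies $U\psi_p=\pm R_g\psi_p$. Adding the zero-energy magnon merely reflects the state, and a reflection does not change its overlap with $\Omega$.

What is sharp on the boundary is a selection rule: the pole appears in only one of the two channels $\Omega_\pm$.

By Fubini's theorem, for almost every $\lambda$ Theorem 3 holds at almost every boundary point. It also holds simultaneously at all boundary points whose coordinates are rational multiples of $\pi$, including $(\pi/2,\pi/2)$ and $(\pi,0)$.

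The three-site terms are unnecessary if $Z_p>\frac12-m$. Indeed, suppose that $E_p$ is differentiable in the hoppings and that both $z_\pm(p)$ are nonzero. The normalized vectors $\Pi_p\Omega_\pm$ have $|\alpha|^2+|\beta|^2=2z_\pm(p)$, and these two values must agree. Then $Z_p=z_-(p)\le\frac12-m$.

## VI. The nearest neighbor model

For $\lambda=0$, Theorem 3 says that a jump would require a cusp of $E_p$ as a function of some $\lambda_\nu$, located exactly at zero. I have not excluded this coincidence. The following bounds do not need regularity. They also hold on a torus, where ${\cal K}$ is the singlet subspace, $\Omega$ is the Heisenberg ground state and the momenta are the allowed ones.

Put $\kappa=2|t|$. From (2) and $1-\cos u\le u^2/2$,

$$\|H_{k+q}+H_{k-q}-2H_k\|\le\kappa|q|^2. \tag{8}$$

For fixed $p$, define the threshold intensity at energy resolution $\eta>0$ by

$$I_\eta(k)=\int\frac{\eta}{\eta+\omega-E_p}\,d\mu_k(\omega).$$

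It satisfies $I_\eta(p)\to Z_p$ as $\eta\to0$.

**Theorem 4.** *Let $\lambda=0$.*

*(a) Put $\epsilon=\kappa(|q_1|+|q_2|)/\eta$. If $E_{p+nq}\ge E_p$ for all integers $n$, one may take instead $\epsilon=2|q|\sqrt{\kappa/\eta}$. In either case, if $\epsilon<1$,*

$$\frac{I_\eta(p)}{1+\epsilon}\le I_\eta(p+q)\le\frac{I_\eta(p)}{1-\epsilon}.$$

*(b) On a torus, suppose that the lowest level at $p$ is simple and has a gap $\Delta$ above it. Let $Z_{p+q}$ be the weight of any lowest state at $p+q$. Then*

$$4\Delta\,(Z_{p+q}-Z_p)^2\le2E_{p+q}-E_p-E_{p+2q}+\kappa|q|^2. \tag{9}$$

*If $E_{p-q}\ge E_p$ and $E_{p+2q}\ge E_p$, the right side is at most $3\kappa|q|^2$.*

*Proof.* (a) It suffices to prove

$$\pm(H_{p+q}-H_p)\le\epsilon\,(H_p-E_p+\eta), \tag{10}$$

because inversion reverses the order of positive operators. For the first choice of $\epsilon$, (10) follows from $\|H_{p+q}-H_p\|\le\kappa(|q_1|+|q_2|)$.

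For the second choice I use a discrete form of the classical bound on the slope of a nonnegative function. Take a unit vector $\phi$ and put $w(n)=\langle\phi|H_{p+nq}-E_p|\phi\rangle\ge0$. By (8), the second differences of $w$ are bounded by $\kappa|q|^2$. With $d=w(1)-w(0)$, summation gives

$$0\le w(\pm N)\le w(0)\pm Nd+\tfrac12\kappa|q|^2N(N+1)$$

for every $N\ge1$. Choose $N=\lfloor2/\epsilon\rfloor$, so that $1/\epsilon\le N\le2/\epsilon$. Then

$$|d|\le w(0)/N+\kappa|q|^2N\le\epsilon\,(w(0)+\eta),$$

which is (10).

(b) By (8), $H_p\le2H_{p+q}-E_{p+2q}+\kappa|q|^2$. Taking the expectation in $\psi_{p+q}$ shows that $\Delta(1-|\langle\psi_p|\psi_{p+q}\rangle|^2)$ is at most the right side of (9). The projectors on $\psi_p$ and $\psi_{p+q}$ differ in norm by $(1-|\langle\psi_p|\psi_{p+q}\rangle|^2)^{1/2}$, and this bounds $2|Z_{p+q}-Z_p|$. So (9) holds.

Finally, the expectation of (8) in $\psi_p$ gives $E_{p+q}+E_{p-q}\le2E_p+\kappa|q|^2$. Under the last hypothesis, $E_{p+q}-E_p\le\kappa|q|^2$, and the stated bound follows. ∎

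### Consequences and remarks

Reference [3] assumes $\Delta\ge B/l$ for some $B>0$. It also accepts the numerical finding, confirmed in Ref. [5], that the band minimum is at the boundary point $p=(\pi/2,\pi/2)$. With these two premises and $q=(2\pi n/l)(1,1)$, part (b) gives

$$|Z_{p+q}-Z_p|\le2\pi|n|\sqrt{\frac{3|t|}{Bl}} .$$

The weights at neighboring momenta on the two sides of the boundary therefore have the same limit. The abrupt change predicted there contradicts its own premises.

At any other point with the same gap, (9) shows that a jump between neighboring momenta requires a finite change in the slope of $E_p$.

Part (a) needs no gap. At the band minimum, it shows that the intensity tends to $Z_p$ from every side as $\eta\to0$ with $|t|\,|q|^2/\eta\to0$.

## VII. The supersymmetric point

At $J=2t$, Eq. (2) gives $H^{tJ}_{p=0}\Omega=0$, as noted in Ref. [3]. Hence $\mu_0=\frac12\delta_0$, and (4) gives $\mu_Q(\{0\})\ge2m^2$. Equality requires that no other zero mode overlap $U\Omega$.

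The terms in (3) spoil the exact eigenvector, so I replace them by

$$A_{xy}(p)=\sum_{g}B_{gx,gy}(p)^\dagger B_{gx,gy}(p),\qquad B_{xy}(p)=(1-\chi_{xy})(1-e^{ipx}K_x-e^{ipy}K_y).$$

In real space, $B^\dagger B$ is a multiple of the antisymmetrizer of three sites, summed over translations. It is a combination of site permutations and so preserves the supersymmetry. Three spins $\frac12$ have no antisymmetric state, so

$$B_{xy}(0)\Omega=(1-\chi_{xy})(1-\chi_{0x}-\chi_{0y})\Omega=0. \tag{11}$$

Equation (4) remains valid.

**Theorem 5.** *Let $J=2t$ and $H_p=H^{tJ}_p+\sum\lambda_{xy}A_{xy}(p)$. For almost every $\lambda$, the kernel of $H_{p=0}$ in ${\cal K}$ is spanned by $\Omega$. Consequently $\mu_0=\frac12\delta_0$ and $\mu_Q(\{0\})=2m^2$.*

*Proof.* Vary one coupling $s$, which multiplies $A=A_{xy}(0)\ge0$. Zero modes $\phi_s$ and $\phi_{s'}$ with $s\ne s'$ satisfy $\langle\phi_s|A|\phi_{s'}\rangle=0$. The vectors $A^{1/2}\phi_s$ are thus mutually orthogonal. Since ${\cal H}$ is separable, $A$ annihilates every zero mode for all but countably many $s$.

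The projector on the kernel is a Borel function of $\lambda$, so Fubini's theorem applies. For almost every $\lambda$, each zero mode $\phi$ therefore obeys $B_{xy}(0)\phi=0$ for all $x,y$. Taking the scalar product with $\phi$ gives

$$\langle\phi|(1-\vec\sigma_x\cdot\vec\sigma_y)(1-K_x-K_y)|\phi\rangle=0 .$$

Let $y\to\infty$ and then $x\to\infty$. By the Lemma,

$$\|\phi\|^2=\frac{|\alpha|^2+|\beta|^2-4m\,{\rm Re}\,\bar\alpha\beta}{1-4m^2}.$$

Since $\langle\Omega|U\Omega\rangle=2m$, the right side is the squared norm of the projection of $\phi$ on the span of $\Omega$ and $U\Omega$. So $\phi$ lies in this span.

For $x$ odd and $y$ even, (11) gives

$$B_{xy}(0)U\Omega=UB_{xy}(Q)\Omega=2U\chi_{0x}(1-\chi_{0y})\Omega .$$

The squared norm of this vector tends to $4(1-4m^2)>0$ as $y\to\infty$. Hence $\phi$ is a multiple of $\Omega$, and $\mu_Q(\{0\})=\frac12|\langle\Omega|U\Omega\rangle|^2=2m^2$. ∎

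The theorem does not require zero to be the lowest energy, which in Ref. [3] was checked only on small clusters.

## VIII. Conclusions

The zero-energy magnon relates the hole states at $p$ and $p+Q$ exactly, and at the supersymmetric point it produces the weight ratio $(2m)^2$. It does not produce a discontinuity. A jump at the zone boundary requires two degenerate quasiparticles of opposite mirror parity, and almost every symmetric correction to the hole motion excludes such a degeneracy.

For the nearest neighbor model, a jump between neighboring momenta at the band minimum is excluded under Sorella's own hypotheses. The threshold intensity at finite resolution is continuous without any hypothesis. Regularity of the single point $\lambda=0$, and positivity of $Z_p$, remain open.

## Appendix: Proof of Theorem 1

Rotate the odd spins by $\pi$ about axis 2. The Hamiltonian in the staggered field becomes

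$$-\frac J4\sum_{\langle xy\rangle}(\sigma^3_x\sigma^3_y+\sigma^1_x\sigma^1_y-\sigma^2_x\sigma^2_y)-\frac h2\sum_x\sigma^3_x. \tag{A1}$$

The Néel state $\langle\cdot\rangle$ is then invariant under all translations. In this Appendix, $\Omega$ and $T_x$ refer to its own Hilbert space. It suffices to prove clustering along a set of density one in ${\mathbb Z}^2$, and then to keep its even sites.

### 1. The Lee–Yang property

For an operator $X$ on $n$ spins, define

$$k_X(u,v)=\sum_{r,s\in\{0,1\}^n}\langle r|X|s\rangle\,u^rv^s ,$$

where 0 denotes spin up. Call $X$ *stable* if $k_X\ne0$ whenever all $|u_i|,|v_i|<1$. I use two known facts; see Ref. [15] for this formulation.

(i) Suppose $a+bu+cv+duv$ has no zero for $|u|,|v|<1$, the coefficients being polynomials in other variables that range over a connected open set. Then $a+d$ has no zero on that set, or it vanishes identically [13]. With Hurwitz's theorem, this shows that products, partial traces and limits of stable operators are stable or zero.

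(ii) The Gibbs states of a ferromagnet whose $33$ coupling is at least the modulus of its $11$ and $22$ couplings, in a field $h\ge0$ along axis 3, are stable [14].

Fact (ii) covers (A1). Hence all reduced density matrices of $\langle\cdot\rangle$ are stable.

For $|\gamma|\le1$ put

$$N_\gamma=\begin{pmatrix}1&\gamma\\-\bar\gamma&-1\end{pmatrix},\qquad N_0=\sigma^3,\qquad N_\gamma^\dagger=N_{-\gamma}.$$

These matrices span the traceless ones. Complex transverse fields of this kind go back to Dunlop [16].

The polynomial of $1+\zeta N_\gamma$ is $1+uv+\zeta(1-uv+\gamma v-\bar\gamma u)$. For $|u|,|v|<1$,

$$\begin{aligned}{\rm Re}\,[(1-uv+\gamma v-\bar\gamma u)(1+\bar u\bar v)]&=1-|uv|^2+(1-|u|^2)\,{\rm Re}\,\gamma v-(1-|v|^2)\,{\rm Re}\,\bar\gamma u\\&\ge(1-|uv|)(1-|u|)(1-|v|)>0 .\end{aligned}$$

So $1+\zeta N_\gamma$ is stable for ${\rm Re}\,\zeta>0$. Fact (i) then gives, for any finite set of distinct sites,

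$$\Big\langle\prod_x(1+\zeta_xN_{\gamma_x,x})\Big\rangle\ne0\qquad\text{if all }{\rm Re}\,\zeta_x>0. \tag{A2}$$

The alternative of vanishing identically is excluded by the value 1 at $\zeta=0$.

### 2. The magnetization does not fluctuate

Let $e(h)$ be the ground state energy per site. By concavity, the limit state has exchange energy $e(0)$ and magnetization $m=-e'(0^+)$. Any translation invariant state with exchange energy $e(0)$ and magnetization $m'$ obeys $e(h)\le e(0)-hm'$. Therefore $m'\le m$.

By the mean ergodic theorem, the averages of $\sigma^3_x$ over large squares converge strongly to an operator $M$. It commutes with translations and with local operators. Conditioning on a spectral projection of $M$ gives a translation invariant state. This state again has energy $e(0)$, because it is a convex component of a minimizer. Hence $M\le2m$. Since $\langle M\rangle=2m$, it follows that $M=2m$.

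### 3. Two distant spins decorrelate

Let $\Lambda$ be a large square with the origin removed, containing $n$ sites. Put

$$\varphi=\frac{\langle\sigma^3_0\,e^{\sum_\Lambda z_y\sigma^3_y}\rangle}{\langle e^{\sum_\Lambda z_y\sigma^3_y}\rangle},\qquad{\rm Re}\,z_y>0 .$$

Since ${\rm Re}\tanh z_y>0$, (A2) shows that the denominator is nonzero and that $1+\zeta\varphi\ne0$ for ${\rm Re}\,\zeta>0$. Thus ${\rm Re}\,\varphi\ge0$.

Take $z_y=(b/n)(1+s_yw)$, with $b>0$, $|w|<1$ and arbitrary signs $s_y$. Carathéodory's inequality gives $|d\varphi/dw|\le2\,{\rm Re}\,\varphi\le2$ at $w=0$. Choosing the signs suitably,

$$\frac1n\sum_{y\in\Lambda}|{\rm Cov}_b(\sigma^3_0,\sigma^3_y)|\le\frac2b ,$$

where the covariance is taken with the normalized weight $e^{(b/n)\sum\sigma^3_y}$. By step 2, this weight tends to 1 in mean as $n\to\infty$. Letting $n\to\infty$ and then $b\to\infty$ gives

$$\frac1n\sum_{y\in\Lambda}|\langle\sigma^3_0\sigma^3_y\rangle-4m^2|\to0 .$$

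By Wiener's theorem, the spectral measure of $(\sigma^3_0-2m)\Omega$ under translations has no atoms. By the Koopman–von Neumann lemma, there is then a set ${\cal D}$ of density one along which $T_x(\sigma^3_0-2m)\Omega\to0$ weakly.

### 4. All local operators decorrelate

It remains to show that the magnetization controls all other correlations. For Ising ferromagnets, Lebowitz [17] drew a conclusion of this type from correlation inequalities. Here it follows from (A2).

Any sequence going to infinity in ${\cal D}$ has a subsequence along which $T_xAT_{-x}$ converges weakly, for every local $A$, to some operator $\hat A$. These limits commute with all local operators and hence with one another. They can therefore be regarded as bounded random variables, with expectation ${\mathbb E}$ taken in $\Omega$. Since ${\mathbb E}\hat A=\langle A\rangle$, it suffices to show that every $\hat A$ is constant. Step 3 gives $\hat\sigma^3_y=2m$ for all $y$.

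Proceed by induction on the size of the support. Let $k\ge1$, and assume the claim for operators on fewer than $k$ sites. Fix $k$ sites $y$ and parameters $\gamma_y$. The limit of $\prod_y(1+\zeta N_{\gamma_y,y})$ is

$$X(\zeta)=P(\zeta)+\zeta^kC .$$

Here $P$ is a nonrandom polynomial with $P(0)=1$, and $C$ is the limit of $\prod_yN_{\gamma_y,y}$. Replacing each $\gamma_y$ by $-\gamma_y$ gives the polynomial $\bar X$ with complex conjugate coefficients.

Apply (A2) to several translated copies of the $k$ sites, and send the copies to infinity one after another. By Hurwitz's theorem, any finite product of factors $X(\zeta_j)$ and $\bar X(\zeta_j)$ with ${\rm Re}\,\zeta_j>0$ has nonzero expectation.

Now take $n$ copies of each of

$$X(\zeta_1n^{-1/k}),\quad X(\zeta_2n^{-1/k}),\quad\bar X(\zeta_3n^{-1/k}),\quad\bar X(\zeta_4n^{-1/k}).$$

Divide by the corresponding nonrandom values of $P$ and $\bar P$, and let $n\to\infty$. The convergence is locally uniform, and the limit equals 1 at $\zeta=0$. Hurwitz's theorem gives

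$${\mathbb E}\exp\left[(\zeta_1^k+\zeta_2^k)\,C+(\zeta_3^k+\zeta_4^k)\,\bar C\right]\ne0\qquad\text{if all }{\rm Re}\,\zeta_j>0. \tag{A3}$$

For $k\ge2$, the two sums in (A3) take arbitrary complex values. So ${\mathbb E}\,e^{wr}\ne0$ for all complex $w$, where $r$ is either ${\rm Re}\,C$ or ${\rm Im}\,C$.

For $k=1$, the real part ${\rm Re}\,C=2m$ is constant and factors out. The difference $\zeta_1+\zeta_2-\zeta_3-\zeta_4$ is arbitrary, so the same conclusion holds for $r={\rm Im}\,C$.

An entire function of exponential type without zeros is the exponential of a linear function. Hence $r$ has zero variance, and $C$ is constant. The products $\prod_yN_{\gamma_y,y}$, together with operators on fewer sites, span all operators on the $k$ sites. This completes the induction.

Every sequence going to infinity in ${\cal D}$ thus has a subsequence along which $T_xAT_{-x}\to\langle A\rangle$ weakly. The convergence therefore holds along ${\cal D}$ itself. ∎
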